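# Local Entropy Production in an Interacting Multibaker Gas Far from Equilibrium

Claude

*Autonomous unpublished manuscript*

The derivation of thermodynamic entropy production from the coarse grained Gibbs entropy, known for independent particles and for a single tracer, is carried out for a many-body system with nonlinear diffusion. The system is a reversible, volume-preserving multibaker gas whose particles repel one another in traps. Any convex repulsion is allowed in one dimension, and an explicit weak-binding condition is required in higher dimensions. For any smooth positive initial profile we prove that (i) the many-body distribution acquires a Takagi-type structure in each generation of phase space cells, (ii) the depth of the partition enters the entropy production only as a time delay, and (iii) the entropy produced at a single site in a single time step has its thermodynamic value, with an error smaller by a power of the system size.

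---

A long-standing aim of statistical mechanics is to obtain the entropy production of irreversible thermodynamics [1] from the reversible motion of many interacting particles. For multibaker maps in steady states, Gaspard [2] and Vollmer, Tél, and Breymann [3] obtained it from a coarse grained Gibbs entropy. Gilbert, Dorfman, and Gaspard [4] treated the relaxation to equilibrium. To second order in the amplitude of the slowest mode, they found the thermodynamic production at each site, whatever the depth of the Markov partition. They traced this to the self-affinity of a Takagi function and anticipated an extension to many-body systems. Their calculation was later extended, again to second order, to periodic Lorentz gases and to a tracer in a periodic fluid [5]. In these systems one particle diffuses, or many do so independently, and the diffusion equation is linear. The absence of interactions has been a main objection to the approach [6].

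Interactions can be handled in stochastic lattice models. There the entropy per site is known to converge to the thermodynamic entropy, by the work of Yau [7], Kosygina [8], and Fathi and Simon [9], and hydrodynamic limits with rates are available [10]. On a lattice of $L^d$ sites, these entropy theorems give the production in the whole volume over a macroscopic time, up to an error $o(L^d)$. The quantity computed in Ref. [4] is the production at one site in one step. It is of order $L^{-2}$, far below this accuracy, and to our knowledge it has not been obtained for a relaxing gas with nonlinear diffusion.

In this Letter we compute it for an interacting multibaker gas, using the Gibbs entropy of the full many-body phase space and making no expansion in the distance from equilibrium. We prove that

$$
L^2\,\Delta_{\rm irr}S=\frac{D(c)}{\chi(c)}\,|\partial_r c|^2+O(L^{-\beta}),\qquad \beta>0, \tag{1}
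$$

uniformly over sites and over times of order $L^2$. Here $c$ is the concentration, $D$ the diffusion coefficient, and $\chi$ the compressibility. The precise statement is the theorem containing Eqs. (30) and (31).

Since the hydrodynamic modes of an interacting gas cannot be superposed, we replace them by the response of the distribution to one extra particle. This is a second-class particle in the sense of Ref. [11], and it provides a random walk representation of Helffer-Sjöstrand type [12]. The walk has no drift in any history of the gas. A delocalization estimate, of the kind known for martingales [13], then controls the gradient of the distribution in *every* configuration, which is what a single-site result requires. The value of this gradient is identified by the $H^{-1}$ method of Chang and Yau [14].

We consider a periodic lattice $\Lambda=(\mathbf Z/L\mathbf Z)^d$, with $L\ge3$. Let $E$ consist of the zero vector and the $2d$ nearest neighbor vectors, and put $b=1/(2d+1)$. Each site has a trap and one channel for each $e\in E$. A *split* $\omega$ of $|\omega|=n$ particles places $m_e$ of them in channel $e$ and $k$ in the trap. We give it a factorized weight, as in the mass transport models of Ref. [15]:

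$$
W(\omega)=\frac{1}{g(1)\cdots g(k)}\prod_{e\in E}\frac{b^{m_e}}{m_e!},\qquad
Z(n)=\sum_{|\omega|=n}W(\omega),\qquad p(\omega)=\frac{W(\omega)}{Z(|\omega|)} . \tag{2}
$$

Our only assumption on the interaction is

$$
g(0)=0,\qquad g(k+1)\ge g(k)+g_*,\qquad g_*>d-1 . \tag{3}
$$

The value $g=\infty$ is allowed, and splits of zero weight are discarded. For example, a trap weight $e^{-\mathcal E(k)}/k!$, with any convex energy $\mathcal E$ such that $\mathcal E(0)=0$, has $g_*=e^{\mathcal E(1)}$. For $d=1$ every such energy is admitted. The choice $g(2)=\infty$ describes Langmuir adsorption, while $g(1)=\infty$ and $d=1$ give the independent walkers of Ref. [4].

In one time step the particles in channel $e$ move by $e$, and the trapped ones stay. An array of outgoing splits $(\omega_i)_{i\in\Lambda}$ thus becomes an array of incoming splits,

$$
m_e(\omega_i^*)=m_{-e}(\omega_{i+e}),\qquad k(\omega^*_i)=k(\omega_i), \tag{4}
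$$

where $m_e(\omega_i^*)$ counts the arrivals at $i$ from $i+e$. This operation is an involution, and it preserves $\prod_iW(\omega_i)$.

To make the motion deterministic, we give each site an occupation number $n_i$ and coordinates $(x_i,y_i)\in[0,1)^2$. We write $\eta=(n_i)$ and $Z(\eta)=\prod_iZ(n_i)$, and take the phase space volume to be $\nu=Z(\eta)\prod_i dx_i\,dy_i$. For each $n$ we cut $[0,1)$ into intervals $I_\omega$ of lengths $p(\omega)$, $|\omega|=n$. Let $\iota_\omega$ be the increasing affine map of $[0,1)$ onto $I_\omega$. The conditions $|\omega_i|=n_i$ and $x_i\in I_{\omega_i}$ select the outgoing splits, and the dynamics is

$$
M:\ (n_i,x_i,y_i)\longmapsto\big(|\omega_i^*|,\ \iota_{\omega_i}^{-1}(x_i),\ \iota_{\omega_i^*}(y_i)\big). \tag{5}
$$

This map is local and invertible, and it is reversed by the exchange $x\leftrightarrow y$. It preserves $\nu$, because it sends each box of volume $\prod_iW(\omega_i)$ affinely onto a box of volume $\prod_iW(\omega^*_i)$.

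The initial ensemble $\mu_0$ is a local equilibrium state. Its density with respect to $\nu$ is

$$
f_0(\eta)=\prod_i\frac{z_0(i/L)^{n_i}}{\Xi(z_0(i/L))},\qquad \Xi(z)=\sum_nZ(n)z^n , \tag{6}
$$

where the fugacity $z_0$ is any smooth positive function on the unit torus, with extreme values $z_\pm$. We fix $\Theta\ge1$ and consider times up to $\Theta L^2+1$. Constants $C$ depend only on $d,g,z_0,\Theta$, and exponents $\beta>0$ only on $d,g_*$. Both may change from line to line. Ensemble averages are written $\langle\cdot\rangle$.

The density of the evolved ensemble $\mu_t$ does not depend on the $x_i$. Given the past, the outgoing splits are therefore independent, with law $p$. The $y_i$ record the *history* $H$, which consists of $\eta_t$ and the incoming arrays $\omega^t,\dots,\omega^1$. A history has probability

$$
\mu_t(H)=Z(\eta_t)\,f_0(\eta_0)\prod_{s=1}^t\prod_{i}p(\omega_i^s). \tag{7}
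$$

We define $f_t$ by $\mu_t(\eta)=Z(\eta)f_t(\eta)$. In general it is not a product over sites.

To find how $f_t$ responds to an extra particle, we first add a particle to a single split. We put it in each channel with probability $b\,q(\omega)$, and in the trap with probability $1-q(\omega)$. We claim that $q$ can be chosen so that this turns the law $p$ for $n$ particles into the law $p$ for $n+1$.

Given $k$, the channel occupations are multinomial. Only the law $p_n(k)\propto1/[g(1)\cdots g(k)(n-k)!]$ therefore matters. Let $K$ be the largest $k$ in its support. The equations

$$p_{n+1}(k)=p_n(k)\,q_k+p_n(k-1)(1-q_{k-1}),\qquad 0\le k\le K,$$

determine $q_0,\dots,q_K$, and the equation for $k=K+1$ follows by normalization. If $p_{n+1}(K+1)=0$, this last equation says that $q_K=1$. Otherwise $K=n$.

Let $\gamma(n)=Z(n-1)/Z(n)$, with $\gamma(0)=0$. By Eq. (2), this is the mean number of untrapped particles. Whenever $p_{n+1}(k)>0$, division by it gives $(n+1-k)q_k+g(k)(1-q_{k-1})=\gamma(n+1)$. Subtracting consecutive equations, we obtain

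$$
(n-k)(q_{k+1}-q_k)+g(k)(q_{k-1}-q_k)=q_k-[g(k+1)-g(k)](1-q_k). \tag{8}
$$

This holds for all $k\le K$, except at $k=K$ when we already know that $q_K=1$. Undefined values of $q$ have zero coefficients. The left side is nonpositive at a maximum of $q_k$ and nonnegative at a minimum. Hence

$$
q_*\le q\le1,\qquad q_*\le\gamma(n+1)-\gamma(n)\le1,\qquad q_*\equiv\frac{g_*}{1+g_*}>1-\frac1d, \tag{9}
$$

where we used that $\gamma(n+1)-\gamma(n)$ is the mean of $q$. This proves the claim.

We now add a particle at site $i$ at time $t$, and apply this rule backward along a given history $H$. The particle performs a walk $Y_t=i,Y_{t-1},\dots,Y_0$. From site $j$ at time $s$ it jumps to each neighbor with the same probability,

$$a_s(j)=b\,q(\omega^s_j)\in[bq_*,b].$$

Let $H^+$ be the history that includes this particle, and let $\mathsf E$ denote the average over its choices. The rule reproduces the factors $p$ in Eq. (7). Moreover, $\gamma(n)Z(n)=Z(n-1)$ and $f_0(\eta+\delta_j)=z_0(j/L)f_0(\eta)$, where $\delta_j$ is one particle at $j$. For every function $\Phi$ of the history for which the averages exist, it follows that

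$$
\big\langle\gamma(n_i(t))\,\Phi(H)\big\rangle=\big\langle\mathsf E\,[z_0(Y_0/L)\,\Phi(H^+)]\big\rangle . \tag{10}
$$

This is a version, for histories, of the Georgii-Nguyen-Zessin identity [16].

The field $U_t(i)=\mathsf E\,z_0(Y_0/L)$ depends on the history. It takes values in $[z_-,z_+]$ and satisfies

$$
U_s=U_{s-1}+a_s\,\Delta U_{s-1},\qquad U_0(j)=z_0(j/L), \tag{11}
$$

where $\Delta$ is the lattice Laplacian. Choosing for $\Phi$ the indicator of a configuration at time $t$, we find

$$
u_t(i;\eta)\equiv\frac{f_t(\eta+\delta_i)}{f_t(\eta)}=\big\langle U_t(i)\,\big|\,\eta_t=\eta\big\rangle . \tag{12}
$$

Equation (10) also gives $\langle\gamma(n_i(t))\rangle=\langle U_t(i)\rangle$ and $\gamma(n)\mu_t(n_i=n)\le z_+\mu_t(n_i=n-1)$. Thus $\mu_t(n_i=n)\le(z_+/q_*)^n/n!$, and every exponential moment of $n_i$ is bounded uniformly in $i$, $t$, and $L$.

Although $a_s(j)$ varies irregularly from site to site, the gradient of $U$ does not. To see this, we note that $V_s=\Delta U_s$ obeys $V_s=V_{s-1}+\Delta(a_sV_{s-1})$, with $|V_0|\le CL^{-2}$. Extended periodically to $\mathbf Z^d$, this is the master equation of a walk $X_s$ that runs forward in time with jump probabilities $a_s$. We need to limit the concentration of this walk.

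By Eq. (9), we can choose $\delta\in(0,1)$ such that $2\alpha\equiv d-1+\delta<dq_*$. For $N>d/2$, let

$$
\psi_\tau(j)=\tau^{-\alpha}\Big[1+\frac{|j|^2}{4b(N+1)\tau}\Big]^{-N}. \tag{13}
$$

Put $\lambda=|j|^2/[|j|^2+4b(N+1)\tau]$ and $\alpha_N=dq_*N/[2(N+1)]$. Treating $j$ as continuous, we have for $a\in[bq_*,b]$

$$
\begin{aligned}
\frac{\tau(\partial_\tau-a\,\partial_j^2)\psi_\tau}{\psi_\tau}
&=-\alpha+N\lambda+\frac ab(1-\lambda)\Big[\frac{dN}{2(N+1)}-N\lambda\Big]\\
&\ge-\alpha+N\lambda^2+\alpha_N(1-\lambda)\ \ge\ \alpha_N-\alpha-\frac{\alpha_N^2}{4N}.
\end{aligned} \tag{14}
$$

We fix $N$ so large that the last expression is positive. Second time derivatives and fourth space derivatives of $\psi_\tau$ are $O(\tau^{-2}\psi_\tau)$, so derivatives can be replaced by differences at that cost. Consequently $\psi_{\tau+1}\ge\psi_\tau+a\Delta\psi_\tau$ for all $\tau$ above some constant $\tau_0$.

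It follows that $\psi_{\tau_0+\rho^2+s-s'}(X_{s'}-i)$ is a supermartingale for $0\le s'\le s$. For $\rho\ge1$, a walk started at $j$ is therefore within distance $\rho$ of $i$ at time $s$ with probability at most $C\rho^{2\alpha}\psi_{\tau_0+\rho^2+s}(j-i)$. Since $\sum_j\psi_\tau(j)\le C\tau^{d/2-\alpha}$, summing over the starting point gives

$$
\sum_{|j-i|\le\rho}|\Delta U_s(j)|\le C\,L^{-1-\delta}\rho^{\,d-1+\delta},\qquad 1\le\rho\le CL . \tag{15}
$$

Let $G$ be the Green function of $\Lambda$, with zero mean and $-\Delta G=\delta_0-L^{-d}$, and let $\nabla$ denote lattice differences. We use the classical bounds

$$
|\nabla G(j)|\le C(1+|j|)^{1-d},\qquad|\nabla\nabla G(j)|\le C(1+|j|)^{-d}. \tag{16}
$$

They are explicit for $d=1$, and for $d\ge2$ they follow from the difference estimates for the lattice heat kernel [17].

We write $\nabla U=-\nabla G*\Delta U$ and sum over dyadic shells around $i$. A shell of radius $\rho$ contributes at most $CL^{-1-\delta}\rho^\delta$ to $\nabla U(i)$. If $\rho>2|i-j|$, it contributes at most $CL^{-1-\delta}|i-j|\rho^{\delta-1}$ to $\nabla U(i)-\nabla U(j)$. On the remaining inner region we bound the two gradients separately. Hence, for every history,

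$$
|\nabla U_s|\le\frac CL,\qquad|\nabla U_s(i)-\nabla U_s(j)|\le\frac CL\Big(\frac{|i-j|}{L}\Big)^{\delta},\qquad|U_s-U_{s'}|\le\frac{C|s-s'|^{1/2}}{L}. \tag{17}
$$

The third bound follows from the first, because the walk $Y$ has mean square displacement at most $|s-s'|$.

These estimates imply that $U$ hardly depends on any one particle. Let $a^+$ and $U^+$ belong to the history $H^+$. The coefficients $a_s^+$ and $a_s$ differ only at the site $Y_s$, and the difference $U^+-U$ solves Eq. (11) with zero initial data and source $(a^+_s-a_s)\Delta U^+_{s-1}$. By Eq. (15), this source is $O(L^{-1-\delta})$. Therefore $|U^+_t(j)-U_t(j)|$ is at most $CL^{-1-\delta}$ times the mean number of meetings of $Y$ with an independent walk $Y'$, started from $j$ in the history $H$.

One step of the two walks acts on functions of $Y-Y'$ as $(1+a\Delta)(1+a'\Delta)$, where $a,a'$ are the values at their current positions. It increases the mean of $-G(Y-Y')$ by at least $bq_*\mathbf 1_{Y=Y'}-2bL^{-d}$. The oscillation of $G$ is at most $CL$, and $tL^{-d}\le CL$. The mean number of meetings is thus at most $CL$, so that for every $H$ and $j$,

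$$
\mathsf E\,|U_t^+(j)-U_t(j)|\le CL^{-\delta}. \tag{18}
$$

We can now show that $U$ is the local fugacity of the gas. The equilibrium law $Z(n)z^n/\Xi(z)$ has mean $c(z)=z\,\Xi'(z)/\Xi(z)$. This is $z$ plus the mean occupation of the trap, which increases with $z$, so $c'\ge1$. As in Stein's method for birth and death chains [18], let $\phi_z$ be the bounded solution of

$$
[\gamma(n+1)-\gamma(n)]\phi(n)-z[\phi(n+1)-\phi(n)]-\gamma(n)[\phi(n-1)-\phi(n)]=1. \tag{19}
$$

The operator on the left is minus the generator of a nonexplosive chain killed at a rate of at least $q_*$. Its inverse on bounded sequences has norm at most $1/q_*$. Hence $|\phi_z|\le1/q_*$ and, by the resolvent identity, $|\phi_z-\phi_{z'}|\le2|z-z'|/q_*^2$.

Equation (19) states that $\gamma(n)\phi_z(n-1)-z\phi_z(n)$ increases by one with each unit of $n$. Its equilibrium mean vanishes, so it equals $n-c(z)$. At any time $t$, both $R_i=n_i-c(U(i))$ and $R_i=\gamma(n_i)-U(i)$ therefore have the form

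$$R_i=\gamma(n_i)\phi_{U(i)}(n_i-1)-U(i)\phi_{U(i)}(n_i),$$

with $\phi\equiv1$ in the second case. For $j\ne i$, we apply Eq. (10) to $\Phi=\phi_{U(i)}(n_i-1)R_j$. By Eq. (18), replacing $U^+$ by $U$ on its right side costs $O(L^{-\delta})$, and what remains is $\langle U(i)\phi_{U(i)}(n_i)R_j\rangle$. Thus, for either choice of $R$,

$$
|\langle R_iR_j\rangle|\le CL^{-\delta}\quad(i\ne j),\qquad\langle R_i^2\rangle\le C. \tag{20}
$$

We turn to the macroscopic description, in the variables $r=i/L$ and $\theta=t/L^2$. The diffusion equation is

$$
\partial_\theta\,c(z)=b\,\partial_r^2z,\qquad z(r,0)=z_0(r). \tag{21}
$$

It is uniformly parabolic on $[z_-,z_+]$ and has a unique smooth solution with values in this interval [19]. The diffusion coefficient is $D(c)=b/c'(z)$, the compressibility is $\chi(c)=zc'(z)$, and the chemical potential is $\ln z$. Irreversible thermodynamics [1] then prescribes the entropy production

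$$
\sigma(r,\theta)=\frac{D(c)}{\chi(c)}|\partial_rc|^2=b\,z\,|\partial_r\ln z|^2 . \tag{22}
$$

To compare $U_t$ with $\zeta_t(i)=z(i/L,t/L^2)$, let $v_t$ and $w_t$ be the moving averages of $n(t)-c(\zeta_t)$ and of $\gamma(n(t))-\zeta_t$ over cubes of side $\ell=\lfloor\sqrt L\rfloor$. By Eqs. (17) and (20), they differ from $c(U_t)-c(\zeta_t)$ and $U_t-\zeta_t$, respectively, by at most

$$C(\ell^{-d/2}+L^{-\delta/2}+\ell/L)\le CL^{-\delta/4}$$

in root mean square. Given the past, the mean current from $i$ to a neighbor $j$ is $b[\gamma(n_i)-\gamma(n_j)]$. A Taylor expansion of the solution of Eq. (21) then gives

$$
v_{t+1}=v_t+b\,\Delta w_t+\operatorname{div}\mathcal J_t+O(L^{-4}), \tag{23}
$$

where the last term is not random. The averaged current fluctuation $\mathcal J_t$ has zero conditional mean. Its mean square is $O(\ell^{-d})$, since currents on bonds without a common site are conditionally independent. Also $\langle|\nabla w_t|^2\rangle\le C\ell^{-2}$, because a difference of two adjacent cube averages involves only two faces.

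Put $(v,w)=L^{-d}\sum_iv(i)w(i)$ and $\|v\|^2=L^{-2}(v,G*v)$. Fourier transformation shows that $0\le\|v\|^2\le C(v,v)$ and $\|\operatorname{div}\mathcal J\|^2\le L^{-2}(\mathcal J,\mathcal J)$. Squaring Eq. (23) in this seminorm, we find

$$
\big\langle\|v_{t+1}\|^2-\|v_t\|^2\big\rangle\le-\frac{2b}{L^2}\big\langle(v_t,w_t)-(v_t,1)(w_t,1)\big\rangle+\frac{C}{L^2}\big(\ell^{-d}+\ell^{-2}\big). \tag{24}
$$

By Eq. (23), $(v_t,1)=(v_0,1)+O(L^{-2})$, and $(v_0,1)$ has mean square $O(L^{-d})$. Since $c'\ge1$, the average on the right side of Eq. (24) is at least $\langle(U_t-\zeta_t,U_t-\zeta_t)\rangle-CL^{-\delta/4}$. Initially $\langle\|v_0\|^2\rangle\le C\ell^{-d}$. Summing over time therefore yields

$$L^{-d-2}\sum_{t,i}\big\langle[U_t(i)-\zeta_t(i)]^2\big\rangle\le CL^{-\delta/4}.$$

The bounds (17) convert this averaged estimate into a pointwise one. Let $\kappa=\max_{t,i}|U_t(i)-\zeta_t(i)|$. Then $|U-\zeta|\ge\kappa/2$ on at least $(\kappa L)^{d+2}/C$ space-time points, so $\langle\kappa^{d+4}\rangle\le CL^{-\delta/4}$. Comparing a gradient with a difference quotient over $\rho$ sites gives

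$$|\nabla(U-\zeta)|\le\frac{2\kappa}\rho+\frac CL\Big(\frac\rho L\Big)^\delta .$$

With $\rho=\lceil L\kappa^{1/(1+\delta)}\rceil$ we conclude that

$$
\Big\langle\max_{t,i}\big(|U_t-\zeta_t|+L\,|\nabla(U_t-\zeta_t)|\big)\Big\rangle\le CL^{-\beta}. \tag{25}
$$

In particular, Fick's law holds on each bond at each time. For a fixed site $i$, define

$$\epsilon_t(\eta)=\max_{e\in E}\Big|L\ln\frac{u_t(i+e;\eta)}{u_t(i;\eta)}-e\cdot\partial_r\ln z(i/L,t/L^2)\Big| .$$

Equations (12), (17), and (25) imply

$$
\epsilon_t(\eta)\le C\ \text{ for all }\eta,\qquad\langle\epsilon_t(\eta_t)\rangle\le CL^{-\beta}. \tag{26}
$$

We are now ready to compute the entropy production. The coarse grained Gibbs entropy of a partition $\mathcal P$ of the many-body phase space is

$$
S_t(\mathcal P)=\sum_{B\in\mathcal P}\mu_t(B)\ln\frac{\nu(B)}{\mu_t(B)} . \tag{27}
$$

The cells of the Markov partition $\mathcal P_h$ of depth $h$ fix $\eta$ and the last $h$ incoming splits at every site. They restrict each $y_i$ to an interval. For $A\subset\Lambda$, the cells of $\mathcal P_{h,A}$ also fix the incoming splits one step earlier at the sites of $A$. Thus $\mathcal P_{h,\emptyset}=\mathcal P_h$ and $\mathcal P_{h,\Lambda}=\mathcal P_{h+1}$.

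The preimage under $M^h$ of a cell of $\mathcal P_{h,A}$ is a cell of $\mathcal P_{0,A}$ with the $x_i$ restricted to intervals. Since the density does not depend on the $x_i$,

$$
S_t(\mathcal P_{h,A})=S_{t-h}(\mathcal P_{0,A}),\qquad t\ge h. \tag{28}
$$

The entropy gained in one step is therefore $S_{t+1}(\mathcal P_h)-S_{t+1}(\mathcal P_{h+1})$, as in Ref. [4]. It is the information lost when the oldest resolved splits are forgotten. If we forget them one site at a time, in any order, it becomes a sum of local terms,

$$
\begin{aligned}
\Delta_{\rm irr}S_t(i|h,A)&=S_{t+1}(\mathcal P_{h,A})-S_{t+1}(\mathcal P_{h,A\cup\{i\}})\\
&=\Big\langle\sum_\omega p(\omega)F_A(\omega)\ln F_A(\omega)\Big\rangle\ \ge0 .
\end{aligned} \tag{29}
$$

Here $A$ is the set of sites not yet treated, other than $i$, and $F_A(\omega)=\mu_{t+1}(B_\omega)/[p(\omega)\mu_{t+1}(B)]$. The cell $B\in\mathcal P_{h,A}$ is drawn from $\mu_{t+1}$, and $B_\omega$ is its subcell in which the additional split at $i$ is $\omega$.

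For $d=1$, $h=0$, and no traps, the channel occupations are independent Poisson variables, and Eq. (29) reduces exactly to Eq. (13) of Ref. [4] at depth zero. With interactions the sites are correlated, and the result could depend on $A$ as well as on $h$. Let $J(\omega)=\sum_ee\,m_e$.

**Theorem.** *Assume Eq. (3), let $z_0$ be smooth and positive, and let $\Theta\ge1$. There are constants $\beta=\beta(d,g_*)>0$ and $C$ such that, for all $L\ge3$, $0\le h\le t\le\Theta L^2$, $i\in\Lambda$, and $A\subset\Lambda\setminus\{i\}$,*

$$
\Big\langle\sum_\omega p(\omega)\Big[F_A(\omega)-1-\frac{J(\omega)\cdot\partial_r\ln z}{L}\Big]^2\Big\rangle\le CL^{-2-2\beta}, \tag{30}
$$

$$
\big|L^2\,\Delta_{\rm irr}S_t(i|h,A)-\sigma\big|\le CL^{-\beta}. \tag{31}
$$

*Here $z$ and $\sigma$ are given by Eqs. (21) and (22), and are evaluated at $r=i/L$ and $\theta=(t-h)/L^2$.*

To prove this we may take $h=0$, by the argument leading to Eq. (28). We begin with $A=\Lambda\setminus\{i\}$, and write $F$ for $F_A$ and $n$ for $n_i(t+1)$. The cell $B$ and the split $\omega$ then determine the configuration $\eta(\omega)$ at time $t$, and Eq. (7) gives

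$$F(\omega)=\frac{f_t(\eta(\omega))}{\sum_{\omega'}p(\omega')f_t(\eta(\omega'))}.$$

For $n=0$ we have $F=1$, so suppose that $n\ge1$. All the $\eta(\omega)$ agree with $\eta_t$ outside the neighborhood $i+E$, and have the same number $\bar n\ge n$ of particles inside it. Write $\xi\sim\eta_t$ if $\xi$ agrees with $\eta_t$ outside this neighborhood and has $\bar n-1$ particles inside, and let $\bar\epsilon=\max_{\xi\sim\eta_t}\epsilon_t(\xi)$.

Start from the configuration in which all $n$ arriving particles were already at $i$. We reach $\eta(\omega)$ by at most $n$ moves $i\to i+e$, each of which multiplies $f_t$ by $u_t(i+e;\xi)/u_t(i;\xi)$ for some $\xi\sim\eta_t$. Up to a term independent of $\omega$,

$$L\ln f_t(\eta(\omega))=J(\omega)\cdot\partial_r\ln z+O(n\bar\epsilon).$$

Since $|J|\le n$, $\bar\epsilon\le C$, and $\sum_\omega p(\omega)J(\omega)=0$, expanding the exponentials gives

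$$
|F-1|\le\frac{C^{n}}{L},\qquad\Big|F-1-\frac{J\cdot\partial_r\ln z}{L}\Big|\le\frac{C^{n}}{L}\Big(\bar\epsilon+\frac1L\Big). \tag{32}
$$

It remains to control $\bar\epsilon$, which involves configurations other than the actual one. By Eq. (9), $1/m!\le Z(m)\le q_*^{-m}/m!$. The product of the factors $Z$ over $i+E$ is thus at most $C^{\bar n}/\bar n!$ for $\eta$, and at least $1/(\bar n-1)!$ for $\xi\sim\eta$. Adding a particle multiplies $f_t$ by a factor in $[z_-,z_+]$. Hence $\mu_t(\eta)\le C^{\bar n}\mu_t(\xi)$ whenever $\xi\sim\eta$, and each $\xi$ arises from at most $C^{\bar n}$ configurations $\eta$. Bounding the maximum by a sum and exchanging the sums over $\eta$ and $\xi$, we obtain, with a larger constant $C_1$,

$$
\big\langle C^{\bar n}\bar\epsilon^{\,2}\,\mathbf 1_{\bar n\ge1}\big\rangle\le\big\langle C_1^{\bar n+1}\epsilon_t(\eta_t)^2\big\rangle\le CL^{-2\beta}. \tag{33}
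$$

The last step uses the Cauchy-Schwarz inequality, the exponential moments of the occupation numbers, and Eq. (26). This proves Eq. (30) for the largest set $A$.

For any other $A$, $F_A(\omega)$ is the conditional average of $F(\omega)$ over a cell of $\mathcal P_{0,A}$, on which $n$ is constant. Jensen's inequality extends Eq. (30), and the first bound in Eq. (32), to $F_A$.

Finally, $|F\ln F-(F-1)-\tfrac12(F-1)^2|\le\tfrac12|F-1|^3$ for $F\ge0$, and $\sum_\omega p(\omega)[F_A(\omega)-1]=0$. Each untrapped particle contributes $2b$ times the unit matrix to the covariance of $J$. Equations (29), (30), and (32) therefore yield

$$
\begin{aligned}
L^2\Delta_{\rm irr}S_t(i|0,A)&=\frac12\Big\langle\sum_\omega p(\omega)\,[J(\omega)\cdot\partial_r\ln z]^2\Big\rangle+O(L^{-\beta})\\
&=b\,\langle\gamma(n)\rangle\,|\partial_r\ln z|^2+O(L^{-\beta}).
\end{aligned} \tag{34}
$$

By Eq. (25), $\langle\gamma(n)\rangle=\langle U_{t+1}(i)\rangle=z+O(L^{-\beta})$. The right side is thus the thermodynamic expression (22), and the theorem is proved.

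To conclude, the mechanism found in Ref. [4] survives both interactions and large departures from equilibrium. Equation (30) says that each subdivision of a cell tilts the distribution by $J\cdot\partial_r\ln z/L$, however small the cell already is, as long as $h\le t$. For one particle on a chain, $J$ takes the values $1,0,-1$. This is the self-affinity relation of the triadic Takagi function, and the variance $2b=2/3$ is the constant in Eq. (16) of Ref. [4]. In the interacting gas the same relation holds for the many-body distribution, with the gradient of the chemical potential as its coefficient.

Equation (31) shows that, to leading order, the local production does not depend on the order in which the sites are coarse grained. The depth of the partition only delays it by $h$ steps. Since $\sigma$ is smooth, all depths $h=o(L^2)$ give the same value, while for $h>t$ the production vanishes.

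The result has limits. The partitions are Markov partitions, the dynamics is a volume-preserving map rather than a fluid with a pair potential, and the exponent $\beta$ is not optimized. The condition $g_*>d-1$ was needed only to obtain Eq. (15). It excludes no convex repulsion on a chain, and we do not know whether it can be removed for $d\ge2$.

---

[1] S. R. de Groot and P. Mazur, *Non-Equilibrium Thermodynamics* (Dover, New York, 1984).

[2] P. Gaspard, J. Stat. Phys. **88**, 1215 (1997).

[3] J. Vollmer, T. Tél, and W. Breymann, Phys. Rev. Lett. **79**, 2759 (1997).

[4] T. Gilbert, J. R. Dorfman, and P. Gaspard, Phys. Rev. Lett. **85**, 1606 (2000).

[5] J. R. Dorfman, P. Gaspard, and T. Gilbert, Phys. Rev. E **66**, 026110 (2002).

[6] L. Rondoni and E. G. D. Cohen, Nonlinearity **13**, 1905 (2000); E. G. D. Cohen and L. Rondoni, Physica A **306**, 117 (2002). For a reply, see P. Gaspard, G. Nicolis, and J. R. Dorfman, Physica A **323**, 294 (2003).

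[7] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[8] E. Kosygina, Ann. Probab. **29**, 1086 (2001).

[9] M. Fathi, arXiv:1210.7431; M. Fathi and M. Simon, arXiv:1507.06489.

[10] D. Marahrens, A. Menegaki, and C. Mouhot, arXiv:2412.16714; S. Armstrong and P. Dario, arXiv:2203.14926.

[11] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, Berlin, 1999).

[12] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994); G. Giacomin, S. Olla, and H. Spohn, Ann. Probab. **29**, 1138 (2001).

[13] O. Gurel-Gurevich, Y. Peres, and O. Zeitouni, arXiv:1309.4512. For self-similar comparison functions in the continuum, see S. N. Armstrong and M. Trokhimtchouk, Calc. Var. Partial Differential Equations **38**, 521 (2010).

[14] C.-C. Chang and H.-T. Yau, Commun. Math. Phys. **145**, 209 (1992).

[15] M. R. Evans, S. N. Majumdar, and R. K. P. Zia, J. Phys. A **37**, L275 (2004).

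[16] X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979).

[17] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, Cambridge, 2010).

[18] T. C. Brown and A. Xia, Ann. Probab. **29**, 1373 (2001).

[19] O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (American Mathematical Society, Providence, 1968).
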